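\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}
\title[Navier--Stokes equations in thin basins]{Global regularity for the Navier--Stokes equations in thin basins with sloping or cuspidal shores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional Navier--Stokes equations with the free slip boundary condition in a thin basin whose depth vanishes at the shore like $\ep\,\mathrm{dist}^{\alpha}$. The exponent $\alpha\ge1$ is arbitrary, so the basin may end in a cusp of any order, and it may be nonconvex and contain islands. We prove that, for data of any prescribed size, the strong solution is global once $\ep$ is small. We also show that the solutions converge to the unique global strong solution of a degenerate viscous lake equation. When $\alpha>1$, the potential vorticity of this equation obeys no maximum principle. The proof rests instead on the scale-invariant $L^1$ norm of the vorticity: a concentration of enstrophy would force a definite loss of this norm through the shore.
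\end{abstract}

\maketitle

\section{Introduction and Main results}

Lakes and seas are much wider than they are deep, and their motion is nearly two-dimensional. It is therefore natural to ask whether the global regularity of planar viscous flows persists in thin three-dimensional domains. Raugel and Sell \cite{RS} proved that it does in thin boxes, for data that may grow as the thickness tends to zero. Temam and Ziane treated thin cylinders under several boundary conditions \cite{TZ1} and thin spherical shells \cite{TZ2}. Variable thickness was first allowed by Iftimie, Raugel, and Sell \cite{IRS}, and then by Hoang \cite{Ho}, Hoang and Sell \cite{HS}, and Miura \cite{Mi1,Mi2}. In all these works the thickness lies between two positive multiples of a small parameter.

The depth of an actual lake vanishes at the shore. For the inviscid two-dimensional lake equations, global well-posedness was proved by Levermore, Oliver, and Titi \cite{LOT} for positive depth, and by Bresch and M\'etivier \cite{BM} for a depth that vanishes like a power $\alpha$ of the distance to the shore; see also \cite{LNP}. Less is known with viscosity. The eddy viscosity model of Levermore and Sammartino \cite{LS} has unique global weak solutions when $\alpha<1/2$ (see \cite{Al,AL}), and the difficulty of obtaining regular solutions is pointed out in \cite{AL}. To the best of our knowledge, no published result extends the Raugel--Sell theorem to a basin with a shore. We prove such an extension, under the free slip condition, for all the basins of Bresch and M\'etivier with smooth $\vp$ and a bottom of bounded slope.

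The setting is as follows. Let $D\subset\bR^2$ be a bounded smooth domain, not necessarily simply connected. Let $\vp\in C^\infty(\overline D)$ satisfy
\[
0<\vp\le1\quad\text{in }D,\qquad \vp=0\ \text{ and }\ \nabla\vp\ne0\quad\text{on }\partial D .
\]
For $\alpha\ge1$ and $0<\ep\le1$, we set
\[
b=\vp^\alpha,\qquad \Omega_\ep=\{x=(x',x_3):\ x'\in D,\ -\ep b(x')<x_3<0\}.
\]
The lid $\{x_3=0\}$ and the bottom $\{x_3=-\ep b\}$ meet along the shore $\partial D\times\{0\}$. They form a wedge if $\alpha=1$ and a cusp if $\alpha>1$. We consider
\begin{equation}\label{NS}
\begin{cases}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=0,\quad \dv u=0&\text{in }\Omega_\ep,\\
u\cdot\nu=0,\quad \curl u\times\nu=0&\text{on }\partial\Omega_\ep,\\
u|_{t=0}=u_0,
\end{cases}
\end{equation}
where $\nu$ is the outer normal. This free slip (or Hodge) condition is the one used in \cite{TZ2} and in part of \cite{TZ1}. The formal limit of \eqref{NS} as $\ep\to0$ is the viscous lake equation
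\begin{equation}\label{lake}
\begin{cases}
\partial_tv+\zeta v^\perp+\nabla\pi=b^{-1}\nabla^\perp(b\zeta),\quad \dv(bv)=0,\quad \zeta=\curl v&\text{in }D,\\
v\cdot\nabla\vp=0,\quad\zeta=0&\text{on }\partial D,\\
v|_{t=0}=v_0 .
\end{cases}
\end{equation}
Here $v^\perp=(-v_2,v_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$, and $\curl v=\partial_1v_2-\partial_2v_1$. The viscous term differs from that of \cite{LS,Al,AL}.

We establish three results, each for every $\alpha\ge1$.
\begin{enumerate}
\item \underline{Global regularity in thin basins}: For data of any given size, \eqref{NS} has a global strong solution when $\ep$ is small, with bounds independent of $\ep$ and $t$.
\item \underline{Absence of blow-up at the shore}: The limit problem \eqref{lake} has a unique global strong solution for data of arbitrary size.
\item \underline{Derivation of the limit problem}: The velocity and the vorticity of \eqref{NS} converge strongly to those of \eqref{lake}.
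\end{enumerate}

Functions on $D$ are regarded as functions on $\Omega_\ep$ independent of $x_3$, and planar vectors as horizontal vectors. We write $u_h=(u_1,u_2)$, $\omega=\curl u$, and
\[
\overline f(x')=\frac1{\ep b}\int_{-\ep b}^0f\,dx_3,\qquad
\|f\|_p=\Big(\int_D\overline{|f|^p}\,dx'\Big)^{1/p},\qquad \|f\|=\|f\|_2 .
\]
For functions on $D$, these are the usual Lebesgue norms. The normalized inner product of $L^2(\Omega_\ep)$ and its norm are
\[
(f,g)=\frac1\ep\int_{\Omega_\ep}f\cdot g\,dx=\int_Db\,\overline{f\cdot g}\,dx',\qquad \|f\|_b=(f,f)^{1/2}.
\]
Thus $\|f\|_b\le\|f\|=\|b^{-1/2}f\|_b$. Let $H$ be the orthogonal complement in $L^2(\Omega_\ep)^3$ of the square integrable gradients, and let $P$ be the projection onto $H$. Put
\[
V=\{u\in H:\ \curl u\in L^2\},\qquad X=\{u\in V:\ \|\curl u\|<\infty\},
\]
with $\|u\|_X=\|u\|_b+\|\curl u\|$. Let $A$ be the self-adjoint operator in $H$ associated with the closed form $(\curl u,\curl\tilde u)$ on $V$. A \emph{strong solution} of \eqref{NS} on $[0,T]$ is a function
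\[
u\in C([0,T];X)\cap L^2(0,T;D(A))\cap H^1(0,T;H)
\]
such that $N(\omega):=\|\nabla\omega\|+\|\omega/\vp\|$ belongs to $L^2(0,T)$, $u(0)=u_0$, and
\[
\partial_tu+Au+P(\omega\times u)=0 .
\]
On a half-open interval, we require this on each compact subinterval containing $0$.

Our main result is the following.

\begin{theorem}\label{thm1}
Let $\alpha\ge1$ and $M>0$. There exist $\ep_0>0$ and $K>0$, depending only on $D$, $\vp$, $\alpha$, and $M$, with the following property. If $0<\ep\le\ep_0$ and $u_0\in X$ satisfies
\begin{equation}\label{data}
\|u_0\|_b\le M,\qquad \|\curl u_0\|\le M,
\end{equation}
then \eqref{NS} has a unique strong solution on $[0,\infty)$, and
\[
\|u(t)\|+\|\nabla u(t)\|\le K\quad\text{for all }t\ge0 .
\]
\end{theorem}

Condition \eqref{data} holds, for instance, for every $u_0\in V$ with $|u_0|+|\curl u_0|\le M|D|^{-1/2}$ pointwise. No symmetry is assumed. We measure the vorticity by $\|\cdot\|$ rather than $\|\cdot\|_b$ because the basin has dimension $\alpha+2$ at the shore as far as volume is concerned. In particular, $H^1(\Omega_\ep)$ is not contained in $L^4(\Omega_\ep)$ when $\alpha>2$.

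For the limit problem, we use the space
\[
X_0=\{v\in H^1(D)^2:\ \dv(bv)=0,\ v\cdot\nabla\vp/\vp\in L^2(D)\},
\]
with $\|v\|_{X_0}=\|v\|_{H^1(D)}+\|v\cdot\nabla\vp/\vp\|$. A \emph{strong solution} of \eqref{lake} on $[0,T]$ is a function $v\in L^\infty(0,T;X_0)\cap H^1(0,T;L^2(D,b\,dx'))$ such that $\zeta=\curl v\in L^2(0,T;H^1_0(D))$, $v(0)=v_0$, and, for a.e.\ $t$,
\begin{equation}\label{weak}
\int_D\big(b\,\partial_tv+b\zeta v^\perp-\nabla^\perp(b\zeta)\big)\cdot z\,dx'=0\quad\text{for all }z\in X_0 .
\end{equation}

\begin{theorem}\label{thm2}
For $\alpha\ge1$ and $v_0\in X_0$, problem \eqref{lake} has a unique strong solution on $[0,\infty)$. It is bounded in $X_0$, and $\|\zeta(t)\|\to0$ as $t\to\infty$.
\end{theorem}

\begin{theorem}\label{thm3}
Let $\alpha\ge1$, and let $u^\ep$ be the solutions in Theorem \ref{thm1} with data $u_0^\ep$ satisfying \eqref{data} for a fixed $M$. Suppose that $\overline{(u_0^\ep)_h}\to v_0$ weakly in $L^2(D)$ as $\ep\to0$. Then $v_0\in X_0$, and the solution $v$ of \eqref{lake} satisfies, for every $T>0$,
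\[
\sup_{0\le t\le T}\|u^\ep-v\|^2+\int_0^T\|\curl u^\ep-\zeta e_3\|^2\,dt\to0\quad\text{as }\ep\to0 .
\]
\end{theorem}

The main obstacle is already visible in \eqref{lake}. With $B=\nabla\log b$, the vorticity solves
\begin{equation}\label{vort}
\partial_t\zeta=\dv\big(\nabla\zeta+\zeta(B-v)\big).
\end{equation}
If $D$ is a half-plane and $b=x_2^\alpha$, this is the equation of axisymmetric flows without swirl in dimension $\alpha+2$. For $\alpha=1$, their global regularity was proved by Ladyzhenskaya \cite{La} and by Ukhovskii and Yudovich \cite{UY} through the potential vorticity $q=\zeta/b$. In general,
\[
\partial_tq+v\cdot\nabla q=\Delta q+3B\cdot\nabla q+2\,\frac{\Delta b}{b}\,q .
\]
When $\alpha>1$, the last coefficient is of order $\vp^{-2}$ and has the unfavorable sign. Moreover, $q$ is unbounded if $\zeta$ vanishes only to first order at the shore. See \cite{MT} for the same difficulty in the Euler equations in high dimensions.

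We follow Gallay and \v Sver\'ak \cite{GS} in working with the unweighted planar measure. They showed, for three-dimensional axisymmetric flows, that the $L^1$ norm of $\zeta$ is strictly decreasing, and used this to study the long-time behavior. Their global bounds still go through $q$. We use the loss of $L^1$ norm to exclude blow-up. Lemma \ref{lem:layer} bounds the vorticity near the shore by this loss, up to a Gaussian error. Since the total loss is finite, little vorticity can be present near the shore at the scale of a putative singularity. Away from the shore, vortex stretching is negligible at that scale.

\begin{remark}
Theorem \ref{thm1} is proved by compactness and gives no rate for $\ep_0$ in terms of $M$, whereas \cite{IRS,Ho,HS,Mi2} give explicit rates for nondegenerate thickness. We do not treat external forces, shores with a vertical tangent ($\alpha<1$), or the stress-free Navier condition on the bottom.
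\end{remark}

The paper is arranged as follows. Section \ref{sec2} collects elementary inequalities in $\Omega_\ep$. In Section \ref{sec3}, we prove weighted div-curl estimates that are uniform in $\ep$ and deduce local existence. Section \ref{sec4} concerns the limit $\ep\to0$, and Section \ref{sec5} contains the a priori bound for \eqref{lake}. The theorems are proved in Sections \ref{sec6} and \ref{sec7}. The proof of one lemma is given in the Appendix.

\section{Preliminary}\label{sec2}

We write $\Omega=\Omega_\ep$. Unless otherwise stated, positive constants $c$ and $C$ depend only on $D$, $\vp$, and $\alpha$. Fix $c_0,\delta_0>0$ such that $|\nabla\vp|^2\ge c_0$ on $\{\vp\le2\delta_0\}$. Fix also a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Since $B=\alpha\nabla\vp/\vp$ and $\alpha\ge1$, we have
\begin{equation}\label{geom}
b\le\vp,\qquad |B|\le\frac C\vp,\qquad |\nabla^2b|\le\frac{Cb}{\vp^2},\qquad -\dv B\ge\frac c{\vp^2}-C .
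\end{equation}
In particular, $|x_3B|\le C\ep$ in $\Omega$.

By a \emph{weight} we mean a positive, bounded, locally Lipschitz function $\sigma$ on $D$ with $|\nabla\log\sigma|\le|B|$. Examples are $\vp$ and
\[
\gamma_\delta=\max\{\vp,\delta\}^{-\alpha/2},\qquad0<\delta\le1 .
\]
Note that $|\nabla\log\gamma_\delta|\le|B|/2$ and that $\gamma_\delta$ increases to $b^{-1/2}$ as $\delta\downarrow0$.

\begin{lemma}\label{lem:avg}
Suppose that $f\in H^1(\Omega\cap\{\vp>a\})$ for every $a>0$.
\begin{enumerate}
\item[(a)] We have $\partial_j\overline f=\overline{\partial_jf+x_3B_j\partial_3f}$ for $j=1,2$, and
\[
\|\nabla\overline f\|\le C\|\nabla f\|,\qquad\|f\|_6\le C(\|f\|+\|\nabla f\|).
\]
\item[(b)] We have $\overline{|f-\overline f|^2}\le\ep^2\vp^2\,\overline{|\partial_3f|^2}$. The same bound holds for $\overline{|f|^2}$ if $f=0$ on the lid.
\item[(c)] For $\gamma=\gamma_\delta$ and $0<a\le\delta_0$,
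\[
\|\gamma f\|_b\le Ca\|\gamma\nabla f\|_b+Ca^{-\alpha/2}\|f\|_b .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\tilde f(x',\theta)=f(x',-\ep b\theta)$ on $D\times(0,1)$. Then $\overline f=\int_0^1\tilde f\,d\theta$, the norm $\|f\|_p$ is the Lebesgue norm of $\tilde f$, and $|\nabla\tilde f|\le C|\nabla f|$ at corresponding points. The chain rule and the Sobolev inequality in $D\times(0,1)$ give (a). Part (b) is the Poincar\'e inequality on vertical segments.

For (c), we use $r=\vp$ as a coordinate in the collar $\{\vp<2\delta_0\}$. The function $\varrho=b\gamma^2$ is nondecreasing in $r$. Writing $\tilde f(r)=\tilde f(r+a)-\int_r^{r+a}\partial_r\tilde f$, we get
\[
\int_0^a\varrho|\tilde f|^2\,dr\le2\int_a^{2a}\varrho|\tilde f|^2\,dr+2a^2\int_0^{2a}\varrho|\partial_r\tilde f|^2\,dr .
\]
It remains to integrate in the other variables and to use $\gamma\le a^{-\alpha/2}$ on $\{\vp\ge a\}$.
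\end{proof}

Let $H_0(\curl)$ be the closure of $C_c^\infty(\Omega)^3$ in $H(\curl)=\{F\in L^2:\curl F\in L^2\}$. The operator $\curl$ on $H_0(\curl)$ is the adjoint of $\curl$ on $H(\curl)$, and its range lies in $H$. The projection $P$ maps $H(\curl)$ to $V$ without changing the curl. Consequently, for $F,f\in L^2$,
\begin{equation}\label{adj}
\begin{gathered}
(F,\curl\Xi)=(f,\Xi)\ \text{ for all }\Xi\in V\\
\Longrightarrow\quad F\in H_0(\curl)\ \text{ and }\ \curl F=Pf .
\end{gathered}
\end{equation}
In particular, if $u\in D(A)$, then $\omega\in H_0(\curl)$ and $Au=\curl\omega$.

We call $F$ a \emph{normal field} if $F\in H_0(\curl)$ and $\dv F\in L^2$. We recall two facts about a bounded smooth domain; see \cite[Section 2]{ABDG} and \cite[Section 3.1.1]{Gr}. If $f$, $\curl f$, and $\dv f$ are square integrable and $f\cdot\nu=0$ or $f\times\nu=0$ on the boundary, then $f\in H^1$. Moreover,
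\begin{equation}\label{gaffney}
\int|\nabla f|^2\le\int\big(|\curl f|^2+|\dv f|^2\big)+C\int_{\partial}|\mathrm{II}|\,|f|^2,
\end{equation}
where $\mathrm{II}$ is the second fundamental form and $C$ is absolute. Multiplying by a cut-off function of $x'$, we see that normal fields and elements of $V$ belong to $H^1(\Omega\cap\{\vp>a\})$ for every $a>0$. On the lid, $F_h=0$ for normal fields and $u_3=0$ for $u\in V$.

\begin{lemma}\label{lem:loc}
Let $F$ be a normal field or an element of $V$, and let $\sigma$ be a weight with $\sigma F/\vp\in L^2$. Then
\[
\|\sigma\nabla F\|_b\le C\big(\|\sigma\curl F\|_b+\|\sigma\dv F\|_b+\|\sigma F/\vp\|_b\big).
\]
\end{lemma}

\begin{proof}
We apply \eqref{gaffney} to $f=(1-\chi(k\vp))\sigma F$, which vanishes near the shore. The lid is flat, and on the bottom $|\mathrm{II}|\le C\ep b/\vp^2$ by \eqref{geom}. Also,
\[
\ep b\,|f(x',-\ep b)|^2\le\int_{-\ep b}^0\big(|f|^2+2\ep b|f||\partial_3f|\big)\,dx_3 .
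\]
Since $b\le\vp$, the boundary term is at most $C\int_\Omega(|f/\vp|^2+|f/\vp||\nabla f|)$. We absorb $\nabla f$ by Young's inequality. The gradient of the multiplier $(1-\chi(k\vp))\sigma$ is bounded by $C\sigma/\vp$, so the lemma follows by letting $k\to\infty$.
\end{proof}

\section{Weighted div-curl estimates and local existence}\label{sec3}

We first remove the term $F/\vp$ from Lemma \ref{lem:loc}. For normal fields, this is done by a Hardy inequality for the vertical average.

\begin{lemma}\label{lem:hardy}
Let $W\in H_0(\curl)$ and $\eta=\overline{W_3}$. Then
\begin{equation}\label{avgcurl}
\overline{(\curl W)_h}=-b^{-1}\nabla^\perp(b\eta)
\end{equation}
and
\begin{equation}\label{hardy}
\int_Db\eta^2\Big(\frac{|B|^2}4+\frac c{\vp^2}\Big)\le\|\curl W\|_b^2+C\|W\|_b^2 .
\end{equation}
\end{lemma}

\begin{proof}
By density and Fatou's lemma, we may assume that $W\in C_c^\infty(\Omega)^3$. Integrating $\curl W$ in $x_3$ gives \eqref{avgcurl}. Put $\xi=b^{1/2}\eta\in C_c^\infty(D)$. Then
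\[
\|\curl W\|_b^2\ge\int_D\Big|\nabla\xi+\frac{\xi B}2\Big|^2=\int_D|\nabla\xi|^2+\xi^2\Big(\frac{|B|^2}4-\frac{\dv B}2\Big),
\]
and \eqref{hardy} follows from \eqref{geom}.
\end{proof}

\begin{proposition}\label{prop:normal}
There exists $\ep_1=\ep_1(D,\vp,\alpha)>0$ such that, for $\ep\le\ep_1$, $\gamma=\gamma_\delta$, and every normal field $F$,
\[
c\big(\|\gamma\nabla F\|_b^2+\|\gamma F/\vp\|_b^2\big)\le\big(\curl F,\curl(\gamma^2F)\big)+C\|\gamma\dv F\|_b^2+C\|\gamma F\|_b^2 .
\]
The constants are independent of $\ep$ and $\delta$.
\end{proposition}

\begin{proof}
Put
\[
W=\gamma F\in H_0(\curl),\quad\eta=\overline{W_3},\quad G=\nabla\log\gamma,\quad F'=F-\overline{F_3}e_3,
\]
and let $Q=\|\gamma\nabla F\|_b+\|\gamma F/\vp\|_b$. By Lemma \ref{lem:avg}(b), every weight $\sigma$ satisfies
\begin{equation}\label{fluct}
\|\sigma F'/\vp\|_b\le\ep\|\sigma\nabla F\|_b .
\end{equation}

\textbf{Step 1.} We show that $Q$ is finite and estimate it. Lemma \ref{lem:loc} applies with $\sigma=\min\{\gamma,k\vp\}$. Moreover, $\|\sigma F/\vp\|_b\le\|\eta/\vp\|_b+\ep\|\sigma\nabla F\|_b$ by \eqref{fluct}. For small $\ep$, we absorb the last term and let $k\to\infty$. This gives
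\[
Q\le C\big(\|\gamma\curl F\|_b+\|\gamma\dv F\|_b+\|\eta/\vp\|_b\big),
\]
which is finite by \eqref{hardy}. Since $\gamma\curl F=\curl W-G\times W$, we also have $\|\gamma\curl F\|_b\le\|\curl W\|_b+C\|\eta/\vp\|_b+C\ep Q$. Hence, for small $\ep$,
\begin{equation}\label{Q}
Q\le C\big(\|\curl W\|_b+\|\gamma\dv F\|_b+\|\eta/\vp\|_b\big).
\end{equation}

\textbf{Step 2.} By the product rule,
\[
\big(\curl F,\curl(\gamma^2F)\big)=\|\curl W\|_b^2-\|G\times W\|_b^2 .
\]
We have $\overline{|W|^2}=\eta^2+\gamma^2\overline{|F'|^2}$ and $|G|\le|B|/2$. Thus \eqref{fluct} yields
\[
\|G\times W\|_b^2\le\frac14\int_Db\eta^2|B|^2+C\ep^2Q^2 .
\]
Multiply \eqref{hardy} by $1-\kappa$, where $\kappa>0$ is a small constant. Using $|B|\le C/\vp$, we obtain
\[
\big(\curl F,\curl(\gamma^2F)\big)\ge\kappa\|\curl W\|_b^2+c\|\eta/\vp\|_b^2-C\|W\|_b^2-C\ep^2Q^2 .
\]
Together with \eqref{Q}, this proves the proposition for small $\ep_1$.
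\end{proof}

From now on, we assume $\ep\le\ep_1$. The velocity does not vanish at the shore, so it obeys no Hardy inequality. We therefore apply Proposition \ref{prop:normal} to its cross product with a vector field parallel to the shore. Set
\[
\tau=(\nabla^\perp\vp,0),\qquad S=D\tau+(D\tau)^T,
\]
where $D\tau$ is the Jacobian matrix. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:flow}
For $u\in V$, the field $Y=u\times\tau=(-u_3\nabla\vp,\,u\cdot\nabla\vp)$ is normal, and
\begin{gather}
\dv Y=\tau\cdot\omega-u\cdot\curl\tau,\label{divY}\\
\curl Y=P(\omega\times\tau-Su)=\omega\times\tau-Su+\nabla(u\cdot\tau).\label{curlY}
\end{gather}
\end{lemma}

\begin{proposition}\label{prop:tan}
Every $u\in X$ satisfies
\[
\|u\|+\|\nabla u\|+\|u\cdot\nabla\vp/\vp\|\le C\|u\|_X .
\]
\end{proposition}

\begin{proof}
Let $\gamma=\gamma_\delta$. Since $\curl(\gamma^2Y)\in H$, \eqref{curlY} gives
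\begin{align*}
\big(\curl Y,\curl(\gamma^2Y)\big)&=\big(\omega\times\tau-Su,\curl(\gamma^2Y)\big)\\
&\le C\big(\|\gamma\omega\|_b+\|\gamma u\|_b\big)\big(\|\gamma\nabla Y\|_b+\|\gamma Y/\vp\|_b\big).
\end{align*}
By Proposition \ref{prop:normal} and \eqref{divY},
\begin{equation}\label{Yest}
\|\gamma\nabla Y\|_b+\|\gamma Y/\vp\|_b\le C\big(\|\gamma\omega\|_b+\|\gamma u\|_b\big).
\end{equation}
On $\{\vp\le\delta_0\}$, we have $|\tau|^2\ge c_0$ and $|\tau|^2u=(u\cdot\tau)\tau+\tau\times Y$. Expressing $\nabla(u\cdot\tau)$ by \eqref{curlY}, we find that
\[
|\nabla u|\le C(|\nabla Y|+|\omega|+|u|)\quad\text{on }\{\vp\le\delta_0\}.
\]
On $\{\vp>\delta_0\}$, we have $\gamma\le C\vp$, and Lemma \ref{lem:loc} gives $\|\vp\nabla u\|_b\le C(\|\omega\|_b+\|u\|_b)$. Hence
\[
\|\gamma\nabla u\|_b\le C\big(\|\gamma\omega\|_b+\|\gamma u\|_b\big)<\infty .
\]
By Lemma \ref{lem:avg}(c) with a small $a$, we obtain $\|\gamma u\|_b+\|\gamma\nabla u\|_b\le C\|u\|_X$. We insert this in \eqref{Yest}, recall that $Y_3=u\cdot\nabla\vp$, and let $\delta\to0$.
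\end{proof}

\begin{proposition}\label{prop:local}
Let $K\ge1$ and $\|u_0\|_X\le K$. Then \eqref{NS} has a strong solution on $[0,T]$ with $T=cK^{-4}$, and
\[
[u]^2:=\sup_{[0,T]}\|u\|_X^2+\int_0^TN(\omega)^2\,dt\le CK^2 .
\]
Strong solutions are unique on any interval, and $\|u(t)\|_b$ is nonincreasing.
\end{proposition}

\begin{proof}
Let $T\le1$ and $\int_0^T\|f\|^2\,dt<\infty$. By the spectral theorem, the linear problem $\partial_tu+Au=Pf$, $u(0)=u_0$, has a unique solution in
\[
C([0,T];V)\cap L^2(0,T;D(A))\cap H^1(0,T;H).
\]
For $\Xi\in H_0(\curl)$, we have $(\omega,\Xi)=(u,\curl\Xi)$, and so $\frac d{dt}(\omega,\Xi)=(f-\curl\omega,\curl\Xi)$. Thus, for $\gamma=\gamma_\delta$, the field $\gamma\omega$ lies in $L^2(0,T;H_0(\curl))$ and its time derivative lies in the dual space. It follows that
\begin{equation}\label{ident}
\frac12\frac d{dt}\|\gamma\omega\|_b^2=\big(f-\curl\omega,\curl(\gamma^2\omega)\big).
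\end{equation}
We use Proposition \ref{prop:normal}, Young's inequality, and Gronwall's inequality, and let $\delta\to0$. Together with the energy estimate, this gives
\begin{equation}\label{linear}
[u]^2\le C\|u_0\|_X^2+C\int_0^T\|f\|^2\,dt .
\end{equation}
The right-hand side of \eqref{ident} is bounded, uniformly in $\delta$, by the integrable function $C(\|f\|+N(\omega))N(\omega)$. Hence $\|\omega(t)\|$ is continuous. As $u$ is continuous in $V$, it is weakly continuous in $X$, and therefore $u\in C([0,T];X)$.

Next, Lemma \ref{lem:avg}(a) and Proposition \ref{prop:tan} imply
\[
\|\omega\times\tilde u\|\le\|\omega\|_3\|\tilde u\|_6\le C\|\omega\|^{1/2}N(\omega)^{1/2}\|\tilde u\|_X,
\]
so that
\begin{equation}\label{bilinear}
\int_0^T\|\omega\times\tilde u\|^2\,dt\le CT^{1/2}[u]^2[\tilde u]^2 .
\end{equation}
By \eqref{linear} and \eqref{bilinear}, the contraction mapping principle applies in a ball $\{[u]\le CK\}$ when $T=cK^{-4}$. The same estimates give uniqueness on short intervals, and hence on all intervals. The last assertion follows from $(\omega\times u,u)=0$.
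\end{proof}

\section{A vertical averaging argument}\label{sec4}

In this section, we pass from \eqref{NS} to \eqref{lake} on any interval on which the solutions stay bounded. The use of vertical averages in thin domains goes back to \cite{HR,RS}. We start by lifting planar fields to $\Omega$.

\begin{lemma}\label{lem:lift}
For $z\in X_0$, the field $U_\ep z=(z,\,x_3B\cdot z)$ belongs to $X$, and
\begin{equation}\label{lift}
|U_\ep z-z|\le C\ep|z|,\qquad\|\curl U_\ep z-(\curl z)e_3\|\le C\ep\|z\|_{X_0}.
\end{equation}
Moreover,
\begin{equation}\label{BS}
\|z\|_{X_0}\le C\big(\|z\|_b+\|\curl z\|\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $w=z\cdot\nabla\vp$. The horizontal part of $\curl U_\ep z$ is $-\alpha x_3\nabla^\perp(w/\vp)$, which is bounded by $C\ep(|\nabla w|+|w|/\vp)$. This gives \eqref{lift}.

To see that $U_\ep z\in H$, let $\nabla q\in L^2(\Omega)$. By truncation, we may assume that $q$ is bounded. Lemma \ref{lem:avg}(a) gives $(U_\ep z,\nabla q)=\int_Dbz\cdot\nabla\overline q$. Since $\dv(bz)=0$,
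\[
\Big|\int_D(1-\chi(k\vp))\,bz\cdot\nabla\overline q\,\Big|\le C\sup|q|\int_{\{\vp\le2/k\}}\frac{|w|}\vp\to0\quad\text{as }k\to\infty .
\]
Hence $(U_\ep z,\nabla q)=0$. Finally, we apply Proposition \ref{prop:tan} to $U_\ep z$ and let $\ep\to0$ to get \eqref{BS}.
\end{proof}

\begin{proposition}\label{prop:compact}
Let $\ep_j\to0$, and let $u_j$ be strong solutions in $\Omega_{\ep_j}$ on $[0,T]$ with $\sup_j\sup_{[0,T]}\|u_j\|_X<\infty$. Then there is a strong solution $v$ of \eqref{lake} on $[0,T]$ such that, along a subsequence,
\begin{equation}\label{conv}
\sup_{[0,T]}\|u_j-v\|^2+\int_0^T\|\omega_j-\zeta e_3\|^2\,dt\to0 .
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:local} on finitely many subintervals, \eqref{bilinear}, and the equation, the quantities $N(\omega_j)$, $\|\omega_j\times u_j\|$, and $\|\partial_tu_j\|_b$ are bounded in $L^2(0,T)$. Put
\[
v_j=\overline{(u_j)_h},\qquad\zeta_j=\overline{(\omega_j)_3}.
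\]
Since $u_j$ is orthogonal to the gradients of functions of $x'$, we have $\dv(bv_j)=0$. By Lemma \ref{lem:avg} and Proposition \ref{prop:tan}, $v_j$ is bounded in $L^\infty(0,T;X_0)$, and $\partial_tv_j$ is bounded in $L^2(0,T;L^2(D,b\,dx'))$. Also, $\zeta_j\in H^1(D)$ and $\zeta_j/\vp\in L^2(D)$ for a.e.\ $t$, so $\zeta_j$ is bounded in $L^2(0,T;H^1_0(D))$. Lemma \ref{lem:avg} further gives
\begin{equation}\label{close}
\|u_j-v_j\|+\|\curl v_j-\zeta_j\|\le C\ep_j\|\nabla u_j\|,\qquad\|\omega_j-\zeta_je_3\|\le C\ep_jN(\omega_j).
\end{equation}
By the Arzel\`a--Ascoli theorem, a subsequence of $v_j$ converges to some $v$ in $C([0,T];L^2(D))$. Then $\zeta_j\to\zeta=\curl v$ in $L^\infty(0,T;H^{-1}(D))$. By interpolation, $\zeta_j\to\zeta$ in $L^2((0,T)\times D)$. Now \eqref{conv} follows from \eqref{close}, and $v$ has the regularity required of a strong solution.

It remains to verify \eqref{weak}. For $z\in X_0$, we have
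\[
(\partial_tu_j+\curl\omega_j+\omega_j\times u_j,\,U_{\ep_j}z)=0 .
\]
By \eqref{lift} and \eqref{avgcurl}, it follows that
\[
\int_D\Big(b\,\partial_tv_j-\nabla^\perp(b\zeta_j)+b\,\overline{(\omega_j\times u_j)_h}\Big)\cdot z\,dx'\to0\quad\text{in }L^2(0,T).
\]
The functions $\overline{(\omega_j\times u_j)_h}$ are bounded in $L^2((0,T)\times D)$ and converge to $\zeta v^\perp$ in $L^1$ by \eqref{conv}. We can therefore pass to the weak limit in each term. As $X_0$ is separable, \eqref{weak} holds for a.e.\ $t$.
\end{proof}

\section{An $L^1$ dissipation argument}\label{sec5}

The goal of this section is the following a priori bound.

\begin{proposition}\label{prop:apriori}
Let $v$ be a strong solution of \eqref{lake} on $[0,T^*)$, where $0<T^*\le\infty$. Then $\sup_{t<T^*}\|\zeta(t)\|<\infty$. If $T^*=\infty$, then $\|\zeta(t)\|\to0$ as $t\to\infty$.
\end{proposition}

In this section, all integrals are over subsets of $D$, and constants may also depend on $v(0)$. Taking $z=v(t)$ in \eqref{weak} gives
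\begin{equation}\label{energy}
\frac d{dt}\|v\|_b^2+2\int b\zeta^2=0 .
\end{equation}
By \eqref{BS}, the function $w=v\cdot\nabla\vp\in H^1_0(D)$ satisfies
\begin{equation}\label{west}
\|\nabla w\|+\|w/\vp\|\le C(1+\|\zeta\|).
\end{equation}
Taking $z=b^{-1}\nabla^\perp\psi$ with $\psi\in C_c^\infty(D)$ gives \eqref{vort}. By Hardy's inequality $\|\zeta/\vp\|\le C\|\nabla\zeta\|$, the flux in \eqref{vort} is square integrable on finite time intervals. Thus $\zeta\in C([0,T^*);L^2(D))$, and we may test \eqref{vort} with $\zeta$. Since $\dv B\le C$ and $\dv v=-\alpha w/\vp$, the enstrophy $E=\|\zeta\|^2$ satisfies
\begin{equation}\label{enstrophy}
E'+2\|\nabla\zeta\|^2\le CE+\alpha\Sigma,\qquad\Sigma:=\int\zeta^2\frac{|w|}\vp .
\end{equation}

We use the Gagliardo--Nirenberg inequality with its growth in $p$ (see \cite{Oz}):
\begin{equation}\label{GN}
\|g\|_p\le C\sqrt p\,\|g\|^{2/p}\|\nabla g\|^{1-2/p},\qquad g\in H^1_0(D),\ 2\le p<\infty .
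\end{equation}
With $p=4$, \eqref{west} and \eqref{enstrophy} imply
\begin{equation}\label{crude}
E'+\|\nabla\zeta\|^2\le C(1+E)^2 .
\end{equation}
This alone does not rule out blow-up. The next lemma is Kato's inequality for \eqref{vort}.

\begin{lemma}\label{lem:kato}
For every nonnegative $\psi\in C^\infty(\overline D)$,
\begin{equation}\label{kato}
\frac d{dt}\int|\zeta|\psi\le\int|\zeta|\big(\Delta\psi+(v-B)\cdot\nabla\psi\big)
\end{equation}
in the sense of distributions. In particular, $m(t)=\|\zeta(t)\|_1$ is nonincreasing.
\end{lemma}

\begin{proof}
For $a>0$, let $\beta(s)=\sqrt{s^2+a^2}-a$ and $\Theta(s)=s\beta'(s)-\beta(s)$. Then
\[
0\le\Theta(s)\le\min\{a,|s|\},\qquad|\Theta'(s)|\le\min\{1,|s|/a\},
\]
and $\Theta'\to0$ pointwise as $a\to0$. Testing \eqref{vort} with $\beta'(\zeta)\psi$ and using $\beta''\ge0$, we get
\[
\frac d{dt}\int\beta(\zeta)\psi\le\int\beta(\zeta)\Delta\psi+\int\zeta\beta'(\zeta)(v-B)\cdot\nabla\psi+\int\psi(v-B)\cdot\nabla\Theta(\zeta).
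\]
By \eqref{geom},
\[
-\int\psi B\cdot\nabla\Theta(\zeta)=\int\Theta(\zeta)(\psi\dv B+B\cdot\nabla\psi)\le C_\psi\int\frac{\min\{a,|\zeta|\}}\vp .
\]
The integration by parts holds for $\zeta\in C_c^\infty(D)$ and extends to $H^1_0(D)$ by Hardy's inequality. Both $|\zeta|/\vp$ and $|v||\nabla\zeta|$ are integrable in space and locally in time. We obtain \eqref{kato} by dominated convergence as $a\to0$.
\end{proof}

The following lemma is the key step. It says that vorticity cannot stay near the shore without being absorbed there.

\begin{lemma}\label{lem:layer}
There exists $\Lambda_0\ge1$ with the following property. Let $\Lambda\ge\Lambda_0$ and $\lambda\ge\max\{1,\Lambda/\delta_0\}$. Suppose that $\|\zeta\|\le\lambda$ on $J=[t_0-\lambda^{-2},t_0]\subset[0,T^*)$, and set $\ell=m(t_0-\lambda^{-2})-m(t_0)$. Then
\[
\int|\zeta(t_0-s\lambda^{-2})|\,e^{-\Lambda\lambda\vp}\le\ell+Ce^{-cs\Lambda^2}\quad\text{for }0\le s\le1 .
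\]
\end{lemma}

\begin{proof}
Put $L=\Lambda\lambda$, $\kappa=c_0L^2/2$, and $I(t)=\int|\zeta|e^{-L\vp}$. We apply \eqref{kato} with $\psi=1-e^{-L\vp}$. Since $B\cdot\nabla\psi\ge0$,
\[
\Delta\psi+(v-B)\cdot\nabla\psi\le Le^{-L\vp}\big(C-L|\nabla\vp|^2+|w|\big).
\]
If $\Lambda_0$ is large, the right-hand side is at most $-\kappa e^{-L\vp}$ outside the two sets
\[
D_1=\{\vp>\Lambda/\lambda\},\qquad D_2=\{\vp\le\Lambda/\lambda,\ |w|>c_0L/4\}.
\]
Therefore
\begin{equation}\label{mI}
(m-I)'\le-\kappa I+C\int_{D_1}|\zeta|(L^2+L|w|)e^{-L\vp}+CL\int_{D_2}|\zeta||w| .
\end{equation}

On $D_1$, we have $e^{-L\vp}\le e^{-\Lambda^2}$ and $\vp e^{-L\vp}\le(\Lambda/\lambda)e^{-\Lambda^2}$. Hence the first integral in \eqref{mI} is at most
\[
L^2e^{-\Lambda^2}m(0)+\Lambda^2e^{-\Lambda^2}\|\zeta\|\,\|w/\vp\|\le C\Lambda^2\lambda^2e^{-\Lambda^2}.
\]

For the second integral, let $g=\chi(\lambda\vp/\Lambda)w$, which equals $w$ on $D_2$. By \eqref{west}, we have $\|g\|\le C\Lambda$ and $\|\nabla g\|\le C\lambda$. Then \eqref{GN} gives
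\[
\int_{D_2}w^2\le\Big(\frac{c_0L}4\Big)^{2-p}\|g\|_p^p\le Cp\Lambda^2\Big(\frac{C\sqrt p}\Lambda\Big)^{p-2}.
\]
We choose $p=c\Lambda^2$ with $c$ so small that $C\sqrt p/\Lambda\le1/e$. This choice satisfies $p\ge2$ if $\Lambda_0$ is large. By the Cauchy--Schwarz inequality, the last term in \eqref{mI} is at most $C\lambda^2\Lambda^3e^{-c\Lambda^2/2}$. After decreasing $c$, we have shown that
\[
(m-I)'\le-\kappa I+\rho\quad\text{on }J,\qquad\rho:=C\lambda^2e^{-c\Lambda^2}.
\]

Set $\tilde I=I-m+m(t_0)$. By the monotonicity of $m$, we have $\tilde I\le I\le\tilde I+\ell$ on $J$. Thus $\tilde I'\ge\kappa\tilde I-\rho$, and the continuous function $(\tilde I-\rho/\kappa)e^{-\kappa t}$ is nondecreasing. Since $\tilde I(t_0)\le m(0)$,
\[
I(t)\le\ell+\frac\rho\kappa+m(0)e^{-\kappa(t_0-t)}\quad\text{on }J .
\]
The lemma follows from the definitions of $\rho$ and $\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
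Suppose that $\|\zeta\|$ is unbounded. By continuity, there are times $t_k\to T^*$ such that
\[
\lambda_k:=\|\zeta(t_k)\|=\max_{[0,t_k]}\|\zeta\|\to\infty .
\]
Let $J_k=[t_k-\lambda_k^{-2},t_k]$, and fix $R\ge1$. The constants below are independent of $k$ and $R$.

\textbf{Step 1: The vorticity near the shore.} For $0<s\le1$, put
\[
\mu_k(s)=\int_{\{\vp\le R/\lambda_k\}}|\zeta(t_k-s\lambda_k^{-2})|\le m(0).
\]
The function $m$ is monotone and bounded, and both endpoints of $J_k$ tend to $T^*$. Hence the loss of $m$ on $J_k$ tends to zero. By Lemma \ref{lem:layer},
\[
\limsup_{k\to\infty}\mu_k(s)\le Ce^{R\Lambda-cs\Lambda^2}\quad\text{for every }\Lambda\ge\Lambda_0 .
\]
Letting $\Lambda\to\infty$, we see that $\mu_k(s)\to0$. By dominated convergence,
\begin{equation}\label{mu}
\int_0^1\mu_k(s)^{1/2}\,ds\to0 .
\end{equation}

\textbf{Step 2: The stretching term.} We estimate $\Sigma$ at the time $t_k-s\lambda_k^{-2}$, writing $\lambda=\lambda_k$ and $\mu=\mu_k(s)$. On $\{\vp\le R/\lambda\}$, we interpolate $L^4$ between $L^1$ and $L^6$. By \eqref{west} and \eqref{GN},
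\[
\int_{\{\vp\le R/\lambda\}}\zeta^2\frac{|w|}\vp\le\|w/\vp\|\,\mu^{1/5}\|\zeta\|_6^{9/5}\le C\mu^{1/5}\lambda^{8/5}\|\nabla\zeta\|^{6/5}.
\]
On $\{\vp>R/\lambda\}$, the function $w/\vp$ equals $f=(1-\chi(2\lambda\vp/R))\,w/\vp\in H^1_0(D)$. By \eqref{west}, we have $\|f\|\le C\lambda$ and $\|\nabla f\|\le C\lambda^2/R$. Hence, by \eqref{GN},
\[
\int_{\{\vp>R/\lambda\}}\zeta^2\frac{|w|}\vp\le\|f\|_4\|\zeta\|_4\|\zeta\|\le CR^{-1/2}\lambda^3\|\nabla\zeta\|^{1/2}.
\]
Young's inequality now gives
\begin{equation}\label{Sigma}
\alpha\Sigma\le\|\nabla\zeta\|^2+C\lambda^4\big(\mu^{1/2}+R^{-2/3}\big).
\end{equation}

\textbf{Step 3: Completion of the proof.} By Nash's inequality,
\[
E^2\le C\|\zeta\|_1^2\|\nabla\zeta\|^2\le C\|\nabla\zeta\|^2 .
\]
Set $E_k(s)=\lambda_k^{-2}E(t_k-s\lambda_k^{-2})$, so that $E_k\le E_k(0)=1$ on $[0,1]$. From \eqref{enstrophy} and \eqref{Sigma},
\[
-E_k'+cE_k^2\le C\big(\lambda_k^{-2}+\mu_k^{1/2}+R^{-2/3}\big).
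\]
Integrating over $[0,s]$ and using \eqref{mu}, we find that
\[
\limsup_{k\to\infty}\,\sup_{0\le s\le1}\Big(1-E_k(s)+c\int_0^sE_k^2\Big)\le CR^{-2/3}.
\]
The left-hand side does not depend on $R$, so it is zero. Thus $E_k\to1$ uniformly and $\int_0^1E_k^2\to0$, which is impossible. This proves that $\|\zeta\|$ is bounded.

Now let $T^*=\infty$. By \eqref{crude}, we have $E'\le C$ and $\int_t^{t+1}\|\nabla\zeta\|^2\le C$ for all $t$, with $C$ depending on the solution. For $a>0$, Hardy's inequality gives
\[
E\le Ca^2\|\nabla\zeta\|^2+a^{-\alpha}\int b\zeta^2 .
\]
The last integral is integrable over $(0,\infty)$ by \eqref{energy}. Hence $\int_t^{t+1}E\to0$ as $t\to\infty$. Together with $E'\le C$, this implies $E(t)\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm1}]
It suffices to find $\ep_0\le\ep_1$ and $K$ for which the following holds.

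\smallskip
\noindent\emph{Claim.} If $\ep\le\ep_0$ and $u_0$ satisfies \eqref{data}, then there is $t_1\ge1$ such that the strong solution exists on $[0,t_1]$, $\|\omega\|\le K$ on $[0,t_1]$, and $\|\omega(t_1)\|\le M$.
\smallskip

Indeed, $\|u\|_b$ is nonincreasing, so $u(t_1)$ again satisfies \eqref{data}. Iterating the claim gives a global solution with $\|\omega\|\le K$. The bound in the theorem then follows from Proposition \ref{prop:tan}, and uniqueness from Proposition \ref{prop:local}.

Suppose that the claim is false. Then there are $\ep_j\to0$ and data satisfying \eqref{data} whose solutions $u_j$ violate the conclusion with $K=j$. Let
\[
K_j(T)=\sup_{[0,T]}\|\omega_j\|,
\]
with $K_j(T)=\infty$ if $u_j$ does not exist on $[0,T]$. Along a subsequence, $K_j(T)$ has a limit in $[0,\infty]$ for every rational $T>0$. Let $T^*$ be the supremum of the rational $T$ for which this limit is finite. By Proposition \ref{prop:local}, $T^*>0$.

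By Proposition \ref{prop:compact} and a diagonal argument, there is a strong solution $v$ of \eqref{lake} on $[0,T^*)$ such that, along a further subsequence,
\begin{equation}\label{ae}
\|\omega_j(t)\|\to\|\zeta(t)\|\quad\text{for a.e. }t\in(0,T^*).
\end{equation}
By Proposition \ref{prop:apriori}, $K_0=\sup_{t<T^*}\|\zeta(t)\|$ is finite.

Assume first that $T^*<\infty$. Let $T_0=c(M+K_0+1)^{-4}$ be the existence time in Proposition \ref{prop:local}. Choose $t\in(0,T^*)$ with $t>T^*-T_0$ at which \eqref{ae} holds. For large $j$, we have $\|u_j(t)\|_X\le M+K_0+1$. Hence $u_j$ exists on $[0,t+T_0]$, and $K_j(t+T_0)$ is bounded. This contradicts the definition of $T^*$.

Therefore $T^*=\infty$. By Proposition \ref{prop:apriori}, there is $t_1\ge1$ at which \eqref{ae} holds and $\|\zeta(t_1)\|<M$. For large $j$, we then have $\|\omega_j(t_1)\|\le M$ and $K_j(t_1)\le j$. This contradicts the choice of $u_j$, and the claim is proved.
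\end{proof}

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{sec7}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{lem:lift}, the data $U_\ep v_0$ satisfy \eqref{data} with $M$ independent of $\ep$. Theorem \ref{thm1}, Proposition \ref{prop:compact}, and a diagonal argument give a strong solution on $[0,\infty)$ with $v(0)=v_0$. Its boundedness in $X_0$ and the decay of $\zeta$ follow from Proposition \ref{prop:apriori}, \eqref{energy}, and \eqref{BS}.

For uniqueness, let $v^1$ and $v^2$ be strong solutions on $[0,T]$ with the same data and with vorticities $\zeta^1$ and $\zeta^2$. Put
\[
z=v^1-v^2,\qquad\xi=\curl z,\qquad y=\|z\|_b^2+\|\xi\|^2 .
\]
By \eqref{BS}, $\|z\|_4^2\le Cy$. We test the difference of the equations \eqref{weak} with $z$, and the difference of the equations \eqref{vort} with $\xi$. This gives
\begin{gather*}
\frac12\frac d{dt}\|z\|_b^2\le\|\xi\|\,\|v^1\|_4\|z\|_4,\\
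\frac12\frac d{dt}\|\xi\|^2+\|\nabla\xi\|^2\le C\|\xi\|^2+\big(\|\xi\|_4\|v^1\|_4+\|\zeta^2\|_4\|z\|_4\big)\|\nabla\xi\| .
\end{gather*}
By \eqref{GN} and Young's inequality,
\[
y'\le C\big(1+\|v^1\|_4^4+\|\zeta^2\|_4^2\big)y .
\]
The coefficient is integrable on $(0,T)$, so $y\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Theorem \ref{thm1}, Proposition \ref{prop:compact} applies to every sequence $\ep_j\to0$. Each limit is a strong solution of \eqref{lake} with initial value $v_0$. Since the averages $\overline{(u_0^\ep)_h}$ are bounded in $X_0$, we have $v_0\in X_0$. By the uniqueness just proved, all limits coincide with $v$. Hence \eqref{conv} holds for the whole family.
\end{proof}

\appendix
\section{}

Here we prove Lemma \ref{lem:flow}. The argument is a form of Nirenberg's method of tangential difference quotients, and it needs no regularity of the domain at the shore.

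\begin{proof}[Proof of Lemma \ref{lem:flow}]
Elements of $V$ belong to $H^1_{\mathrm{loc}}(\Omega)$. Since $\dv u=\dv\tau=0$, we have \eqref{divY} and $\curl Y=\tau\cdot\nabla u-(D\tau)u$. We also have the identity
\begin{equation}\label{cartan}
\tau\cdot\nabla u+(D\tau)^Tu=\omega\times\tau+\nabla(u\cdot\tau).
\end{equation}
Thus $\curl Y=\omega\times\tau-Su+\nabla(u\cdot\tau)$ in $\Omega$. By \eqref{adj}, it remains to show that
\begin{equation}\label{goal}
(Y,\curl\Xi)=(\omega\times\tau-Su,\Xi)\quad\text{for all }\Xi\in V .
\end{equation}

Let $\Phi_s$ be the flow of $\tau$. It preserves $\vp$, $x_3$, and the volume, so it maps $\Omega$ onto itself. For $F\in L^2(\Omega)^3$, put $F_s=(D\Phi_s)^T(F\circ\Phi_s)$. The map $s\mapsto F_s$ is continuous in $L^2$. By \eqref{cartan},
\[
u_s-u=\int_0^s(\omega\times\tau)_r\,dr+\nabla\int_0^s(u\cdot\tau)\circ\Phi_r\,dr .
\]
The last term is square integrable because the others are, so it is orthogonal to $H$. Therefore
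\begin{equation}\label{deriv}
\frac d{ds}\Big|_{s=0}(u_s,\Xi)=(\curl u\times\tau,\Xi)\quad\text{for }u,\Xi\in V .
\end{equation}
On the other hand, a change of variables gives $(u_s,\Xi)=(u,Z_s\Xi_{-s})$, where
\[
Z_s=(D\Phi_{-s})^{-1}(D\Phi_{-s})^{-T}=\mathrm{Id}+sS+O(s^2)
\]
uniformly in $\Omega$. We differentiate at $s=0$ and use \eqref{deriv} with the roles of $u$ and $\Xi$ exchanged. This yields
\[
(\omega\times\tau,\Xi)=(Su,\Xi)-(\curl\Xi\times\tau,u)=(Su,\Xi)+(\curl\Xi,Y),
\]
which is \eqref{goal}.
\end{proof}

\end{document}
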